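# When is equivariant K-theory the ring of functions on a fixed-point scheme?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected linear algebraic group act on a smooth complex projective variety, with finitely many torus-fixed points. We determine exactly when the functions on the fixed-point scheme, taken modulo nilpotents, recover equivariant K-theory. This happens if and only if the group elements whose fixed locus has dimension at least two form a set of codimension at least two. The same criterion governs equivariant cohomology and zero schemes of vector fields. It covers the known theorems for regular, spherical and GKM varieties.

Hausel conjectured that the K-theoretic comparison holds for every regular action. We show that the conjecture fails in two independent ways. Modulo nilpotents, we determine the regular actions of simply connected semisimple groups for which it holds.

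## 1. Introduction

### Setting

We work over $\mathbb C$. Let $G$ be a connected linear algebraic group with maximal torus $T$. Let $X$ be a connected smooth projective $G$-variety of dimension $n$. We treat two cases together.

| | Case (K) | Case (H) |
|---|---|---|
| $\mathbf G$ | $G$ | $\mathfrak g$ |
| $R$ | $R(G)\otimes\mathbb C$ | $H^*_G(\mathrm{pt},\mathbb C)$ |
| $A$ | $K^0_G(X)\otimes\mathbb C$ | $H^*_G(X,\mathbb C)$ |
| $F\subset\mathbf G\times X$ | $\{(g,x):gx=x\}$ | $\{(\xi,x):V_\xi(x)=0\}$ |

Here $V_\xi$ is the vector field of $\xi$, and $F$ has its natural scheme structure. In case (H), "fixed point" means "zero". For a morphism $S\to\mathbf G$, let $F_S\to S$ be the base change, and write $X^s$ for its fibres.

For a scheme $Y$, put $\mathbb C[Y]=\Gamma(Y,\mathcal O_Y)$, and let $\mathbb C[Y]_{\rm red}$ be its quotient by the nilradical. There is a natural map
$$\rho:A\to(\mathbb C[F]^G)_{\rm red}.$$
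In case (K) it sends a bundle $E$ to $\operatorname{tr}(g|E_x)$. In case (H) it sends $c_k(E)$ to $\operatorname{tr}\Lambda^k(\xi|E_x)$.

**We assume throughout that $X^T$ is finite.** For the groups in the literature below, this is necessary for any comparison. Otherwise $A$ has nilpotents after localisation, while the generic fibre of $F$ is smooth.

### Previous results

Hausel and Rychlewicz [HR] consider *principally paired* groups. These include reductive groups and their parabolic subgroups, and they satisfy $Z_G(T)=T$. An action is *regular* if a regular nilpotent element has finitely many zeros. Every regular element of $\mathfrak g$ then has finitely many zeros [HR, Lemma 2.46].

* Extending [CL, AC, BC], Hausel and Rychlewicz proved $H_G^*(X)\cong\mathbb C[F_S]$ for regular actions, with $S$ the Kostant section. They obtained versions over the whole Lie algebra for regular actions and for GKM varieties, and expected such a version for spherical varieties.
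* Rychlewicz [Ry, Theorem 2.7] weakened regularity to $\dim F_S=\dim S$. He asked for the exact condition under which the comparison holds, and for a common framework with the GKM case.
* In K-theory, the comparison is known for partial flag varieties, by Holmes [Hol] and Löwit [L1]. It is also known for the reduced fixed-point scheme of a GKM variety [Ry, Theorem 4.2]. Löwit [L1] proved versions after perfection in characteristic $p$ for toric varieties and affine Schubert varieties of type A.
* General theorems relate K-theory to periodic cyclic homology and the *derived* fixed-point scheme [HLP, Ch, L2]. They do not compute the functions on $F$.

**Hausel's conjecture** [Ry, Conjecture 4.1]. *For a regular action, $\mathbb C[F]^G\cong K^0_G(X)\otimes\mathbb C$ as $R$-algebras.*

### New results

Call $S\to\mathbf G$ *admissible* if $S$ is a smooth irreducible affine variety and the semisimple part of some element of its image has finitely many fixed points. Examples are $\mathbf G$ itself, a maximal torus, and the Kostant and Steinberg sections. Consider the condition
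$$\{s\in S:\dim X^s\ge2\}\ \text{ has codimension at least $2$ in } S.\tag{$C_S$}$$

**Theorem A.** *Let $S\to\mathbf G$ be admissible. In case (K), assume that $\pi_1(G)$ is torsion-free. Then*
$$\rho_S:\mathbb C[S]\otimes_RA\longrightarrow\mathbb C[F_S]_{\rm red}$$
*is injective. It is an isomorphism if and only if $(C_S)$ holds. If $(C_S)$ fails, the two $\mathbb C[S]$-algebras are not even abstractly isomorphic.*

*If $X^s$ is finite outside codimension two, both algebras also equal $\mathbb C[(F_S)_{\rm red}]$.*

**Theorem B.** *If $Z_G(T)=T$ and $(C_{\mathbf G})$ holds, then $\rho:A\to(\mathbb C[F]^G)_{\rm red}$ is an isomorphism.*

*Conversely, let $G$ be reductive, with $\pi_1(G)$ torsion-free in case (K). If these two $R$-algebras are isomorphic, then $(C_{\mathbf G})$ holds.*

**Corollary C.** *Let $G$ be reductive with $\pi_1(G)$ torsion-free, acting regularly on $X$. Hausel's conjecture holds for $X$ modulo nilpotents if and only if, for every $p\in X^T$, any two proportional weights of $T_pX$ span a lattice containing a root. Weights are counted with multiplicity.*

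*For $\mathrm{SL}_2$ acting on $\mathbb P(\operatorname{Sym}^n\mathbb C^2)$, the conjecture is true for $n\le3$ and false for $n\ge4$.*

The next two theorems concern nilpotents.

**Theorem D.**

(a) *Let $S$ be admissible. In case (K), let $G$ be reductive with $\pi_1(G)$ torsion-free. Then $\dim F_S=\dim S$ if and only if*
$$\mathbb C[F_S]\cong\mathbb C[S]\otimes_RA\quad\text{and}\quad H^i(F_S,\mathcal O)=0\ \text{ for all } i>0.$$

(b) *If $G$ is reductive and has finitely many orbits on $X$, for example if $X$ is spherical, then $\mathbb C[F]^G\cong A$.*

(c) *If $G=T$, then $F$ is reduced, and $\mathbb C[F]\cong A$ if and only if $X$ is GKM.*

**Theorem E.** *There is a regular $\mathrm{SL}_3$-variety of dimension $19$ for which, in both cases (K) and (H), condition $(C_{\mathbf G})$ holds and $\mathbb C[F]^G$ contains a nonzero nilpotent.*

Thus nilpotents cannot be ignored in Theorems A and B. We do not compute the nilradical in general. Theorems D and E also settle Problem 2.17 and the reducedness questions in Remarks 2.5 and 4.4 of [Ry].

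The main tool is a converse to the residue theorem, Proposition 3.1. The use of Grothendieck duality for vector fields goes back to Carrell and Lieberman [CL]. The role of codimension one parallels the Chang–Skjelbred lemma [CS].

### An explicit counterexample

Let $\mathrm{SL}_2$ act on $\mathbb P(\operatorname{Sym}^4\mathbb C^2)$. Put $z=\operatorname{tr}g$, and let $\lambda\in\mathbb C[F]$ be the eigenvalue of $g$ on the fixed line. Then $A$ is free over $R=\mathbb C[z]$, with basis $1,\lambda,\dots,\lambda^4$.

Modulo $z$ we have $g^2=-1$, so locally on $F$ we can write $\lambda^2-1=zu$. If $zu=zu'$, then $zu^2=zu'^2$. The local functions $zu^2$ therefore glue to an invariant regular function
$$\frac{(\lambda^2-1)^2}{z}.$$
Its coefficient of $\lambda^4$ is $1/z$, so it does not come from K-theory, even modulo nilpotents.

## 2. Preliminaries

Every $G$ has a finite central cover with torsion-free fundamental group. In case (H), passing to this cover changes nothing, and we do so.

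**Lemma 2.1.** *Suppose $\pi_1(G)$ is torsion-free. Then $A$ is a projective $R$-module of rank $|X^T|$, and the pairing $(a,b)\mapsto\int_Xab$ is perfect. Here $\int_X$ denotes push-forward to a point. In case (H), $A$ is generated by equivariant Chern classes.*

*Proof.* This is standard; we recall the argument. First let $G=T$. Choose a general one-parameter subgroup, and let $X_p^+$ and $X_p^-$ be the closures of the attracting and repelling cells of $p\in X^T$ [BB]. Each of these two families gives a basis of $A$, by structure sheaves or by fundamental classes.

Embed $X$ equivariantly in some $\mathbb P(V)$, and let $\mu(p)$ be the weight of the line $p$. Then
$$X_p^+\subset\mathbb P(p\oplus V_{>\mu(p)}),\qquad X_q^-\subset\mathbb P(q\oplus V_{<\mu(q)}).$$
So $X_p^+\cap X_q^-$ is empty unless $\mu(p)<\mu(q)$ or $p=q$. For $p=q$ it is one transverse point. The pairing matrix is therefore unitriangular.

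In general, restriction to a Levi subgroup changes neither $R$ nor $A$ [CG, §5.2]. Let $R_T$ and $A_T$ be the corresponding rings for $T$. Then $R_T$ is finite free over $R$, and $A_T=R_T\otimes_RA$. In K-theory these are the theorems of Pittie–Steinberg [St] and Merkurjev [Me]. Faithfully flat descent gives the first assertion.

Finally, $[X_p^+]$ is the leading term of $\operatorname{ch}\mathcal O_{X_p^+}$. Hence the Chern character components of $G$-bundles span $H_T^*(X)$ over $R_T$. By descent they span $H_G^*(X)$ over $R$. ∎

**Lemma 2.2.** *Let $g\in\mathbf G$ have semisimple part $s$. The connected components of $X^g$ are the sets $X^g\cap Y$, where $Y$ runs over the components of $X^s$. Every classical neighbourhood of such a component meets $X^{g'}$ for all $g'$ sufficiently close to $g$.*

*Proof.* Consider case (K). We may assume $s\in T$ and $g=s\exp\nu$, with $\nu$ nilpotent and commuting with $s$. Stabilisers are algebraic groups, so $X^g\subset X^s$. The set $X^g\cap Y$ is the fixed locus of the group $\exp(\mathbb C\nu)$ on $Y$. It is nonempty by Borel's theorem and connected by Horrocks' theorem [Hor].

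Take a compact tubular neighbourhood of $Y$ that misses the other components of $X^s$. The maps $s\exp(t\nu)$, for $0\le t\le1$, have no fixed points on its boundary. So the fixed-point index of $g$ along $X^g\cap Y$ equals that of $s$ along $Y$. Perturbing $s$ to a general element of $T$ shows that this index is $|Y^T|>0$. The last assertion follows from the stability of the index.

In case (H), use the Poincaré–Hopf index of the vector fields $s+t\nu$. ∎

For $x\in X^g\cap Y$ as in this proof, the eigenvalues of $g$ on $E_x$ are those of $s$, and these are constant along $Y$. Thus
$$\rho(a)(g,x)=a|_p(s)\qquad\text{for any } p\in Y^T.\tag{2.1}$$
In particular, $\rho$ is well defined in case (H).

Define a regular function $j$ on $F$ by
$$j(g,x)=\det(1-g^{-1}|T_xX)\ \text{ in case (K)},\qquad j(\xi,x)=\det(\xi|T_xX)\ \text{ in case (H)}.$$
Let $S$ be admissible, and let $S^\circ\subset S$ be the open complement of the image of $\{j=0\}$. By Lemma 2.2, it consists of the points whose semisimple part has finitely many fixed points. It is therefore nonempty, and $F_S$ is finite étale of degree $|X^T|$ over it.

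For $f\in\mathbb C[F_S]$ define a rational function on $S$ by
$$\operatorname{Res}(f)(s)=\sum_{x\in X^s}\frac{f(s,x)}{j(s,x)},\qquad s\in S^\circ.$$
By (2.1) and the Atiyah–Bott localisation formula,
$$\operatorname{Res}(\rho_S(a))=\int_Xa.\tag{2.2}$$

A regular function is constant on each connected component of a projective fibre. By Lemma 2.2, each such component meets the closure of $F_{S^\circ}$. Hence:

**Lemma 2.3.** *A function on $(F_S)_{\rm red}$ that vanishes on the generic fibre is zero. In particular, the nilradical of $\mathbb C[F_S]$ is its $\mathbb C[S]$-torsion submodule.*

## 3. The residue criterion

Let $B$ be a localisation of $\mathbb C[S]$, possibly $\mathbb C[S]$ itself. Write $F_B\subset X_B=\operatorname{Spec}B\times X$. Locally $F_B$ is cut out by $n$ equations, so its components have codimension at most $n$.

**Proposition 3.1.** *The following are equivalent.*

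1. *$F_B$ has pure codimension $n$ in $X_B$.*
2. *There is a morphism $R\Gamma(F_B,\mathcal O)\to B$ in $D(B)$ whose generic fibre is $\operatorname{Res}$.*

*Proof.* Let $\omega$ be the pullback of $\omega_X$. In case (H), let $\mathcal K$ be the Koszul complex of the vector field, with $\Omega^i_X$ in degree $-i$. In case (K), put $\mathcal K=L\gamma^*\mathcal O_\Delta$, where $\gamma(g,x)=(x,g^{-1}x)$.

In both cases $\mathcal K$ is locally the Koszul complex on the equations of $F_B$, and
$$R\mathcal Hom(\mathcal K,\omega)[n]\cong\mathcal K.$$
In case (K), this is the pullback of the fundamental local isomorphism for the diagonal.

Dualise the augmentation $\mathcal K\to\mathcal O_{F_B}$ and take $\mathcal H^0$. This gives a map
$$\theta:\mathcal Ext^n(\mathcal O_{F_B},\omega)\longrightarrow\mathcal O_{F_B}.$$
Where $F_B$ has codimension $n$, the Koszul complex is a resolution, and $\theta$ is an isomorphism.

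Grothendieck duality [Ha] gives, compatibly with localisation,
$$\operatorname{Ext}^n_{X_B}(\mathcal O_{F_B},\omega)=\operatorname{Hom}_{D(B)}\bigl(R\Gamma(F_B,\mathcal O),B\bigr).\tag{3.1}$$
On the generic fibre, $\theta^{-1}(1)$ corresponds to the sum of the Grothendieck residues at the fixed points. These points are simple, with Jacobian $j$. After normalising the sign of $\theta$, the corresponding functional is $\operatorname{Res}$.

Assume (1). The lower $\mathcal Ext$ sheaves vanish, so the left side of (3.1) is $\Gamma(\mathcal Ext^n(\mathcal O_{F_B},\omega))$. The element $\theta^{-1}(1)$ gives the morphism required in (2).

Assume (2). By (3.1) we obtain a global section $c$ of $\mathcal Ext^n(\mathcal O_{F_B},\omega)$ with $\theta(c)=1$ on the generic fibre. By Lemma 2.3, $\theta(c)-1$ is nilpotent. So $\theta(c)$ is a unit, and $\theta$ is surjective. It follows that
$$F_B\subset\operatorname{Supp}\mathcal Ext^n(\mathcal O_{F_B},\omega).$$
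This support has codimension at least $n$, because a regular local ring of dimension less than $n$ has global dimension less than $n$. This proves (1). ∎

**Corollary 3.2.** *Let $D\subset S$ be a prime divisor. All residues $\operatorname{Res}(f)$, for $f\in\mathbb C[F_S]$, are regular at the generic point of $D$ if and only if $\dim X^s\le1$ for general $s\in D$.*

*Proof.* Take the discrete valuation ring $B=\mathcal O_{S,D}$. Condition (1) says that the special fibre has dimension at most one.

A bounded complex over $B$ is isomorphic in $D(B)$ to the sum of its shifted cohomology modules. So every functional on $\Gamma(F_B,\mathcal O)$ extends to $R\Gamma(F_B,\mathcal O)$. Condition (2) therefore says exactly that $\operatorname{Res}$ takes values in $B$. ∎

### Proof of Theorem A

Put $\Lambda=\mathbb C[S]\otimes_RA$ and $M=\mathbb C[F_S]_{\rm red}$. By Lemma 2.3, $M$ embeds in the étale algebra of the generic fibre. That algebra has dimension $|X^T|$, and the form $\operatorname{Res}(ff')$ on it is nondegenerate.

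By (2.2), this form pulls back to the perfect pairing of Lemma 2.1. Thus $\rho_S$ is injective and generically an isomorphism.

Since $S$ is normal, Corollary 3.2 shows that
$$(C_S)\iff\operatorname{Res}(M)\subset\mathbb C[S].$$
If $\rho_S$ is onto, this inclusion follows from (2.2).

Conversely, assume the inclusion and let $f\in M$. The map $a\mapsto\operatorname{Res}(f\rho_S(a))$ is a functional $\Lambda\to\mathbb C[S]$. By perfectness it equals $a\mapsto\int_Xba$ for some $b\in\Lambda$. Then $f-\rho_S(b)$ is orthogonal to the whole generic fibre, so $f=\rho_S(b)$.

Suppose next that $M\cong\Lambda$ abstractly. Composing with $\rho_S$ gives an injective algebra endomorphism of $\Lambda$. Generically it is an automorphism of a finite étale algebra, so it has finite order. Since $\Lambda$ is torsion-free, the endomorphism itself has finite order. Hence $\rho_S$ is an isomorphism.

Finally, suppose the fibres are finite outside codimension two. For each $B=\mathcal O_{S,D}$, the scheme $F_B$ is finite flat and generically étale, hence reduced. So every function on $(F_S)_{\rm red}$ has regular residue. By Lemma 2.3, the argument above applies to $\mathbb C[(F_S)_{\rm red}]$ in place of $M$. ∎

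## 4. Invariant functions

### Sufficiency in Theorem B

If $Z_G(T)=T$, the conjugates of $T$, or of $\mathfrak t$, are dense in $\mathbf G$. Hence $\mathbb C[\mathbf G]^G=R$.

Suppose first that $\pi_1(G)$ is torsion-free. Take invariants in Theorem A for $S=\mathbf G$. As $A$ is projective over $R$, we get $(\mathbb C[F]_{\rm red})^G=A$. The claim follows because
$$\rho(A)\subset(\mathbb C[F]^G)_{\rm red}\subset(\mathbb C[F]_{\rm red})^G.$$

In case (K) for general $G$, write $G=\widetilde G/\mu$, with $\mu$ finite central and $\pi_1(\widetilde G)$ torsion-free. The group $\mu$ acts by translation on the fixed-point scheme of $\widetilde G$, with quotient $F$. It acts on $K^0_{\widetilde G}(X)\otimes\mathbb C$ through the central characters of bundles, with invariants $A$. The map $\rho$ intertwines these actions, so we may take $\mu$-invariants. ∎

For the converse we must produce an *invariant* function whose residue has a pole. The key case is $\mathrm{SL}_2$.

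We use one elementary identity. If $\Phi_t$ is the flow of a vector field $V$, then in local coordinates $y$,
$$y\circ\Phi_1-y=\Bigl(\int_0^1d\Phi_t\,dt\Bigr)V.\tag{4.1}$$
So $\Phi_1$ acts trivially on the zero scheme of $V$. For small $V$, its fixed-point scheme equals that zero scheme. Both statements hold in families.

### The case of $\mathrm{SL}_2$

Let $e,h,f$ be the standard basis of $\mathfrak s=\mathfrak{sl}_2$, and put $q=\det\in\mathbb C[\mathfrak s]$.

**Proposition 4.1.** *Let $Y$ be a connected smooth projective $\mathrm{SL}_2$-variety with finitely many torus-fixed points. Let $Z\subset\mathfrak s\times Y$ be its zero scheme. If $\dim Y^e\ge2$, then $1/q\in\operatorname{Res}(\mathbb C[Z])$.*

*Proof.* The action is nontrivial, so $m=\dim Y\ge3$. Put $k=m-2\ge1$.

**Step 1: points fixed by $\mathrm{SL}_2$.** Near such a point $y$, the action is étale-locally linear [Lu]. The representation $T_yY$ has no zero weight, so its irreducible summands have even dimension. On a summand of dimension $2r$, the determinant of $\xi\in\mathfrak s$ is a nonzero multiple of $q^r$.

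Suppose there are at least two summands. By Cramer's rule, $q^{m/2-1}$ annihilates the ideal of $\mathfrak s\times\{y\}$ in a neighbourhood of that subscheme of $Z$. It therefore extends by zero to a function on $Z$. Its residue is a nonzero multiple of $q^{m/2-1}/q^{m/2}$, and we are done.

We may thus assume that $T_yY$ is irreducible at every such point.

**Step 2: a function away from $\xi=0$.** Let $S=e+\mathbb Cf$. By Corollary 3.2, the fractional ideal $\operatorname{Res}(\mathbb C[Z_S])$ has a pole at $q=0$. It contains $1$ by (2.2), so it contains $1/q$. Choose a function with residue $1/q$ and average it over the centre $\{\pm1\}$.

The centraliser group scheme over $S$ is smooth. Analytically it is covered by the elements $\pm\exp(c\xi)$, with $c\in\mathbb C$ and $\xi\in S$. By (4.1) it preserves our function.

The conjugation map $\mathrm{SL}_2\times S\to\mathfrak s\setminus0$ is smooth and surjective, and $q$ is a coordinate on $S$. So the function descends to $Z^\times=Z\setminus(0\times Y)$, still with residue $1/q$. Residues lower the degree in $\xi$ by $m$. Taking a homogeneous component, we obtain a function of degree $k$ on $Z^\times$ with residue $1/q$.

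**Step 3: extension across $\xi=0$.** Functions of degree $d$ on $Z$ are the global sections of
$$\mathcal R_d=\operatorname{coker}\bigl(\Omega_Y^1\otimes\operatorname{Sym}^{d-1}\mathfrak s^*\to\mathcal O_Y\otimes\operatorname{Sym}^d\mathfrak s^*\bigr).$$
Let $\overline Z=Z^\times/\mathbb C^\times\subset\mathbb P^2\times Y$, and let $p$ be the projection to $Y$. It suffices to prove that
$$\mathcal R_k\longrightarrow p_*\mathcal O_{\overline Z}(k)\tag{4.2}$$
is an isomorphism. By equivariance and Borel's theorem, it is enough to check this at points $y$ fixed by $e$ and $h$.

The Koszul complex $\overline{\mathcal K}$ of $\overline Z$ has terms $\mathcal O(-i)\boxtimes\Omega_Y^i$, for $0\le i\le m$. Since $k-m=-2$, the terms of $\overline{\mathcal K}(k)$ have no higher direct images. Hence $R^0p_*\overline{\mathcal K}(k)=\mathcal R_k$.

Suppose $y$ is fixed by $\mathrm{SL}_2$. Since $T_yY$ is irreducible, a nonzero $\xi$ has kernel of dimension one if $q(\xi)=0$, and is invertible otherwise. So $\overline Z$ has codimension $m$ over a neighbourhood of $y$. There $\overline{\mathcal K}$ is a resolution, and (4.2) is an isomorphism.

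Otherwise $V_f(y)\ne0$. Near $y$ the fibres of $\overline Z\to Y$ have dimension at most one, so the Koszul homology sheaves have no direct images in degree two or more. It follows that (4.2) is surjective.

For injectivity, write $\xi=ae+bh+cf$. The kernel of (4.2) is killed by a power of $a$. It is therefore enough to show that $a:\mathcal R_d\to\mathcal R_{d+1}$ is injective at $y$ for all $d\ge1$. The kernel of this map is a quotient of the degree $d+1$ part of the first Koszul homology of $bV_h+cV_f$ over $\widehat{\mathcal O}_{Y,y}[b,c]$.

Choose a torus-stable slice transverse to $V_f$ and linearise the torus action on it. This gives coordinates with
$$V_f=\partial_1,\qquad V_h=\sum w_ix_i\partial_i,\qquad w_i\ne0.$$
The equations are $c+w_1bx_1$ and $bx_2,\dots,bx_m$. The first eliminates $c$. Let $N$ be the syzygy module of the regular sequence $x_2,\dots,x_m$. The first Koszul homology of the remaining equations is $N[b]/bN[b]$, concentrated in degree one. Since $d+1\ge2$, the kernel vanishes. ∎

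### Necessity in Theorem B

We treat case (K). Case (H) is the same, with translation in place of the exponential map. By the finite-order argument in the proof of Theorem A, it suffices to show that $\rho$ is not onto when $(C_G)$ fails.

Let $D\subset G$ be a prime divisor on which $\dim X^g\ge2$. It is stable under conjugation. Since $\pi_1(G)$ is torsion-free, $\mathbb C[G]$ is factorial, so $D$ has a reduced equation $\delta$. Conjugation acts on $\delta$ by a character of the adjoint group, so $\delta$ is invariant.

Let $I=\operatorname{Res}(\mathbb C[F])$. This is a $G$-stable fractional ideal of $\mathbb C[G]$.

**Claim.** *There is a semisimple $s\in D$ such that $1/\delta$ lies in the localisation $I_s$.*

Grant the claim. The ideal $\{b:b/\delta\in I\}$ is $G$-stable, and its zero set misses the closed conjugacy class of $s$. It therefore contains an invariant $b$ with $b(s)\ne0$. By reductivity, $b/\delta$ is the residue of an invariant function. This residue has a pole, so by (2.2) the function is not in the image of $\rho$.

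*Proof of the claim.* The set $D\cap T$ is a nonempty hypersurface in $T$. It lies in the union of the kernels of the tangent weights at the points of $X^T$. So each of its components is a coset of a codimension-one subtorus $T'$.

Choose $s$ general in one such coset. Then $s$ lies on no other component, and every root or tangent weight that is trivial at $s$ is trivial on $sT'$. Consequently $T'$ acts trivially on $X^s$. Also, $H=Z_G(s)^\circ$ is either $T$ or a group with Lie algebra $\mathfrak t'\oplus\mathfrak{sl}_2$.

If $H=T$, the conjugates of the general elements of $sT'$ are dense in $D$. The claim then follows from Corollary 3.2.

Suppose $H\ne T$. The conjugation map $G\times H\to G$ is smooth at $(1,s)$, and it pulls $F$ back to $G\times F_H$. By flat base change it suffices to prove the claim for $F_H\to H$. By properness we may work analytically near $s$, using the coordinates
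$$s\exp(\tau+\xi),\qquad\tau\in\mathfrak t',\quad\xi\in\mathfrak{sl}_2.$$
In these coordinates $\delta|_H$ is a reduced equation for $\{q(\xi)=0\}$. It is therefore a unit times $q$.

The operator $1-s^{-1}$ is invertible on the normal bundle of $X^s$. So near $s$ the normal fixed-point equations cut out $X^s$ scheme-theoretically. By (4.1), $F_H$ is then the product of $\mathfrak t'$ and the zero scheme of $\mathfrak{sl}_2$ on $X^s$.

The functions $j$ for the two schemes differ by the factor
$$\det(1-g^{-1}|N_{X^s/X})\cdot\det\Bigl(\frac{1-\exp(-\xi)}{\xi}\Bigm|TX^s\Bigr),$$
which is a unit. So the two schemes have the same fractional ideal of residues.

Finally, $s\exp(e)\in D$, so some component $Y$ of $X^s$ has $\dim Y^e\ge2$. The torus of $\mathrm{SL}_2$ has finitely many fixed points on $Y$, since together with $T'$ it generates $T$. Proposition 4.1 proves the claim. ∎

### Proof of Corollary C

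By Theorem B, we must show that the condition on weights is equivalent to $(C_G)$.

Suppose two proportional weights $\chi_1,\chi_2$ at $p$ span a lattice containing no root. The subgroup $\ker\chi_1\cap\ker\chi_2$ has codimension one and lies in no root kernel. At most one pair of roots is proportional to $\chi_1$, so some component of this subgroup lies in no root kernel. The conjugates of that component sweep out a divisor on which $\dim X^g\ge2$. Thus $(C_G)$ fails.

Conversely, suppose the condition on weights holds and $(C_G)$ fails. Choose $D$, $s$ and $T'$ as above. Since $\dim X^s\ge2$, two tangent weights at some $p\in X^T$ are trivial on $sT'$. They are proportional, so some root $\alpha$ is trivial on $sT'$.

Then $g=s\exp(e_\alpha)$ lies in $D$. Every fixed point of $g$ is a zero of $\tau+e_\alpha$, for all $\tau\in\mathfrak t'$. For general $\tau$ this is a regular element of $\mathfrak g$, so $X^g$ is finite. This contradicts $g\in D$.

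On $\mathbb P(\operatorname{Sym}^n\mathbb C^2)$, the tangent weights at the $i$th fixed point are $(l-i)\alpha$, for $0\le l\le n$ and $l\ne i$. For $n\ge4$, the weights $2\alpha$ and $4\alpha$ violate the condition. For $n\le3$, the coefficients are pairwise coprime, so $(C_G)$ holds. In that range only the central elements can have fixed locus of dimension at least two, so $\dim F=3$. Theorem D(a), proved next, shows that there are no nilpotent functions. ∎

## 5. Proof of Theorem D

**(a)** Suppose the displayed conditions hold. By Theorem A, $\operatorname{Res}$ takes values in $\mathbb C[S]$. By the vanishing of higher cohomology, it is a morphism $R\Gamma(F_S,\mathcal O)\to\mathbb C[S]$. Proposition 3.1 with $B=\mathbb C[S]$ gives $\dim F_S=\dim S$.

For the other direction we follow the Koszul argument of [CL, Ry]. Consider the perfect complex $\mathcal P=R\pi_*\mathcal K$ on $\mathbf G$, where $\pi:\mathbf G\times X\to\mathbf G$ is the projection. The locus where $\mathcal P$ is a vector bundle in degree zero is open and stable under conjugation. In case (H) it is also stable under scaling.

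Let $s$ be semisimple. The intersection defining $X^s$ is clean, with excess bundle $TX^s$. So the derived restriction $\mathcal K_s$ has cohomology sheaf $\Omega^i_{X^s}$ in degree $-i$. The variety $X^s$ has a torus action with finitely many fixed points, so $H^l(X^s,\Omega^i)=0$ for $l\ne i$. Thus our open locus contains $s$.

In case (K), the closure of every conjugacy class contains a semisimple element. In case (H), every line contains $0$. So $\mathcal P$ is a vector bundle everywhere.

If $\dim F_S=\dim S$, then $\mathcal K$ resolves $\mathcal O_{F_S}$. By base change, $R\Gamma(F_S,\mathcal O)$ is a projective module in degree zero. By Lemma 2.3, $\mathbb C[F_S]$ is reduced. Condition $(C_S)$ holds, so Theorem A finishes the proof.

**(b)** Over each orbit in $X$, the scheme $F$ has dimension $\dim G$. Apply (a) to a finite central cover of $G$ to see that $\mathbb C[F]$ is reduced. Then apply Theorem B.

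**(c)** The non-reduced locus of $F$ is closed and $T$-stable. If nonempty, it contains a point lying over some $p\in X^T$. Near $p$, the scheme $F$ is étale over the fixed-point scheme of $T_pX$ [Lu].

Let $x_i$ be coordinates on $T_pX$ with weights $\chi_i$. In case (K), the coordinate ring of that scheme is
$$\mathbb C[T][x]/\bigl((\chi_i-1)x_i\bigr)=\bigoplus_{\mathbf m\in\mathbb N^n}x^{\mathbf m}\;\mathbb C[T]/(\chi_i-1:m_i>0).$$
Each coefficient ring is the coordinate ring of a subgroup of $T$, hence is reduced. It depends only on the support of $\mathbf m$. So there is no nonzero homogeneous nilpotent, and the ring is reduced. Case (H) is the same, with linear subspaces of $\mathfrak t$.

For a torus, $(C_{\mathbf G})$ says that the tangent weights at each fixed point are pairwise non-proportional. This is the GKM condition. ∎

Part (a) answers the second question of [Ry, Problem 2.17] positively. The first question asks whether vanishing of higher cohomology alone implies the comparison. It does not. For $\mathbb C^\times$ acting on $\mathbb P^2$ with distinct weights, the zero scheme is $\mathbb P^2$ with three transverse affine lines attached. It has no higher cohomology, but $(C_{\mathfrak t})$ fails.

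## 6. Proof of Theorem E

### The variety

Let $X$ parametrise the following configurations in $\mathbb P^2$, with coincidences allowed:

* a point $p$ on a line $L$;
* two lines through $p$, with three points on each;
* two points on $L$, with three lines through each.

This is a tower of sixteen $\mathbb P^1$-bundles over the flag variety. So it is smooth and projective of dimension $19$.

A regular element of $\mathrm{SL}_3$ or $\mathfrak{sl}_3$ fixes finitely many points and lines, hence finitely many points of $X$. The non-regular locus has codimension three. Thus the action is regular and $(C_{\mathbf G})$ holds.

We construct the nilpotent function in case (K). Case (H) is identical after replacing groups by Lie algebras.

Fix the standard flag $V_1\subset V_2\subset V=\mathbb C^3$, with successive quotients $\ell_1,\ell_2,\ell_3$. In this section $B$ denotes its stabiliser. Write $X=\mathrm{SL}_3\times^BX'$, and let $F'$ be the fixed-point scheme of $B$ on $X'$. Then $F=\mathrm{SL}_3\times^BF'$, so
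$$\mathbb C[F]^{\mathrm{SL}_3}=\mathbb C[F']^B.$$

On $M=\mathbb P(V/V_1)^2\times\mathbb P(V_2)^2$ there are four rank-two bundles, each an extension of line bundles,
$$0\to S_i\to E_i\to Q_i\to0.$$

* For $i=1,2$, the bundle $E_i\subset V$ is the tautological plane containing $V_1$, and $S_i=\ell_1$.
* For $i=3,4$, the bundle $E_i$ is the quotient of $V$ by the tautological line in $V_2$, and $Q_i=\ell_3$.

The variety $X'$ is the fibre product over $M$ of three copies of each $\mathbb P(E_i)$.

For $r=1,2,3$, let $\Sigma_{ir}\subset X'$ be the divisor where the $r$th line in $E_i$ equals $S_i$. Let $w_{ir}$ be its canonical equation. Put
$$\Sigma=\bigcap\Sigma_{ir}\cong M,\qquad N_i=\mathcal Hom(Q_i,S_i),\qquad N=N_1\otimes N_2\otimes N_3\otimes N_4.$$
Then $\mathcal O(\Sigma_{ir})|_\Sigma=N_i^{-1}$.

### A section annihilating four equations on $B$

Put $U=\operatorname{Hom}(\ell_3,\ell_1)$. The natural maps $Q_i\to\ell_3$ and $\ell_1\to S_i$ give equivariant maps $\tau_i:U\to N_i$. There are also determinant maps
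$$d:Q_1\otimes Q_2\to\ell_2\otimes\ell_3,\qquad d':\ell_1\otimes\ell_2\to S_3\otimes S_4.$$
The product $dd'$ is an invariant section of $N\otimes U^{-3}$. Hence
$$\varphi=dd'\,\tau_1\tau_2\tau_3\tau_4$$
is an invariant section of $N^2\otimes U^{-7}$.

Let $C\subset B$ be the normal subgroup that acts by scalars on both $V/V_1$ and $V_2$. Its elements are $\zeta(1+b)$, with $\zeta^3=1$ and $b\in U$.

On $F'$, the section $\varphi$ annihilates the ideal of $C$. To see this, use homogeneous coordinates $(y_i:\tau_i)$ on the first two factors of $M$. The fixed-point equations there are
$$\tau_i\bigl((g_{22}-g_{33})y_i+g_{23}\tau_i\bigr)=0,\qquad i=1,2.$$
By Cramer's rule, $d\tau_1\tau_2$ kills $g_{22}-g_{33}$ and $g_{23}$. Dually, $d'\tau_3\tau_4$ kills $g_{11}-g_{22}$ and $g_{12}$.

### The nilpotent function

The element $1+b$ acts trivially on $M$, and acts on $E_i$ by $1+\tau_i(b)$. So $F'\times_BC$ is defined in $C\times X'$ by the equations
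$$\tau_i(b)\,w_{ir}^2=0.\tag{6.1}$$
On this subscheme, the invariant section
$$\psi=\prod_i\tau_i(b)\cdot\prod_{i,r}w_{ir}$$
annihilates every $w_{ir}$.

Since $\varphi$ kills the ideal of $C$, the product $\varphi\psi$ is a well-defined invariant section, on all of $F'$, of the line bundle
$$\Theta=N^3\otimes U^{-7}\otimes\mathcal O\Bigl(\sum\Sigma_{ir}\Bigr).$$
It is annihilated by the ideal of $C\times\Sigma$.

Now $\Theta|_\Sigma=U^{-7}$, so $b^7$ is an invariant section of $\Theta^{-1}$ on $C\times\Sigma$. Therefore
$$u=b^7\varphi\psi$$
is a well-defined $B$-invariant regular function on $F'$. It lies in the ideal of $C\times\Sigma$ and is annihilated by that ideal. Hence $u^2=0$.

It remains to show that $u\ne0$. Consider the open set where $\varphi\ne0$ and $b\ne0$. By (6.1), $F'$ is there locally the product of an open subset of $C\times M$ and
$$\operatorname{Spec}\mathbb C[w_{ir}]/(w_{ir}^2).$$
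On this set $u$ is a unit times $\prod w_{ir}$, which is nonzero. ∎

## References

[AC] E. Akyildiz, J. B. Carrell, *Cohomology of projective varieties with regular $SL_2$ actions*, Manuscripta Math. 58 (1987).

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[BC] M. Brion, J. B. Carrell, *The equivariant cohomology ring of regular varieties*, Michigan Math. J. 52 (2004).

[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[Ch] H. Chen, *Equivariant localization and completion in cyclic homology and derived loop spaces*, Adv. Math. 364 (2020).

[CL] J. B. Carrell, D. I. Lieberman, *Vector fields and Chern numbers*, Math. Ann. 225 (1977).

[CS] T. Chang, T. Skjelbred, *The topological Schur lemma and related results*, Ann. of Math. 100 (1974).

[Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

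[HLP] D. Halpern-Leistner, D. Pomerleano, *Equivariant Hodge theory and noncommutative geometry*, Geom. Topol. 24 (2020).

[Hol] D. Holmes, *Equivariant K-theory and fixed-point schemes*, rotation report, ISTA, 2023.

[Hor] G. Horrocks, *Fixed point schemes of additive group actions*, Topology 8 (1969).

[HR] T. Hausel, K. Rychlewicz, *Spectrum of equivariant cohomology as a fixed point scheme*, Épijournal Géom. Algébrique 9 (2025), Art. 1.

[L1] J. Löwit, *Equivariant K-theory, affine Grassmannian and perfection*, Doc. Math. (2026); arXiv:2409.18925.

[L2] J. Löwit, *Equivariant K-theory ring of the affine Grassmannian as deformation to normal cone*, arXiv:2609.12889.

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[Me] A. Merkurjev, *Comparison of the equivariant and the standard K-theory of algebraic varieties*, St. Petersburg Math. J. 9 (1998).

[Ry] K. Rychlewicz, *Variations on cohomology rings and zero schemes*, arXiv:2510.17493.

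[St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975).
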